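\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Paths to stability in large coalition formation games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Myopic blocking can cycle forever in a coalition formation game, even when a stable coalition structure exists. We show that in large games this failure is a matter of indivisibility, whatever the preferences. If there are $t$ types of agents and coalitions have at most $k$ members, then from any coalition structure a polynomially long sequence of blocks leads to one that is stable outside a set of at most $4kt$ agents. The bound does not depend on the population and is optimal up to a constant factor. In generic replicas of a game with strict preferences, every non-trivial absorbing set passes close to a stable fractional structure that is not integral. Hence every such game, suitably replicated, converges to stability exactly. We also give a version without types, and applications to continuous characteristics, transfers and continuum economies.
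\end{abstract}

\section{Introduction}

The case for stability as a prediction rests largely on the idea that agents who keep exploiting their opportunities to deviate will eventually exhaust them. For marriage problems this is a theorem: from any matching, some sequence of blocking pairs leads to a stable one (Roth and Vande Vate, 1990). Random blocking therefore stops with probability one. The same holds in roommate problems that have a stable matching (Diamantoudi, Miyagawa and Xue, 2004).

With larger coalitions the argument breaks down. The process ends in an \emph{absorbing set}, a minimal family of coalition structures that it cannot leave, and this family may contain no stable structure although the game has one. Klaus and Klijn (2007) find this in markets with couples. Bonifacio, Inarra and Neme (2024) study absorbing sets in general games and ask when agents reach stability without an arbitrator. They find convergence under a common ranking and under certain sharing rules, but not under the classical existence conditions of ordinal balance and weak top coalitions. Positive results for this process typically restrict coalitions to pairs or impose structure on preferences.\footnote{See also Chung (2000), Kojima and \"Unver (2008), Hoefer and Wagner (2014) and Cseh and Skutella (2019). For transferable utility, K\'oczy and Lauwers (2004) show that the coalition structure core is accessible whenever it is non-empty.}

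This paper shows that a large population can take the place of such restrictions. To see how, consider the game in Table \ref{tab:intro}, due to Bogomolnaia and Jackson (2002) and used by Bonifacio, Inarra and Neme to exhibit lack of convergence.

\begin{table}[h]
\centering\small
\begin{tabular}{ccc}\toprule
$\mathbf1$&$\mathbf2$&$\mathbf3$\\\midrule
$12$&$23$&$13$\\
$123$&$123$&$123$\\
$13$&$12$&$23$\\
$1$&$2$&$3$\\\bottomrule
\end{tabular}
\caption{Each column lists an agent's coalitions from best to worst.}\label{tab:intro}
\end{table}

\noindent The structure $\{123\}$ is stable, but agents who start at $\{12,3\}$ move through $\{23,1\}$ and $\{13,2\}$ and back, forever. Now take two copies of each agent and start both triples in the trap. Then
\[
\{12,12,3,3\}\to\{12,23,1,3\}\to\{12,23,13\}\to\{123,1,2,3\}\to\{123,123\}
\]
is a sequence of blocks that ends in a stable structure. In the third step, $123$ recruits each member from the pair she likes least. These three pairs cannot coexist in the original game.

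We prove three results, none of which restricts how agents rank coalitions.

Theorem \ref{th:main} concerns games with $t$ types of agents and coalitions of at most $k$ members. From any structure, a short sequence of blocks leads to a structure that is stable once at most $4kt$ agents are set aside. Indifferences, contracts and switching costs are allowed. Up to a constant factor, an arbitrator who could impose any structure could not guarantee fewer exceptions.

Theorem \ref{th:exact} concerns exact convergence. Take any game with strict preferences and replicate its agents in generic large numbers. Then the only obstacle to convergence is a stable fractional structure that is not integral. In particular, for almost all population proportions, every suitable multiple of the population converges to stability from every starting point.

Theorem \ref{th:notypes} dispenses with types. In any large game with strict preferences and bounded coalitions, every absorbing set contains a structure that is blocked by a vanishing fraction of all groups of size at most $k$.

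That size helps with \emph{existence} is well known. Scarf's (1967) lemma yields stable fractional structures (Aharoni and Fleiner, 2003). Large games have approximate cores (Kaneko and Wooders, 1982; Kovalenkov and Wooders, 2003), and there are existence results for large markets with complementarities (Azevedo and Hatfield, 2018; Che, Kim and Kojima, 2019) and for markets with slightly adjusted capacities (Nguyen and Vohra, 2018; Cs\'aji, 2025). Our contribution is that such outcomes can be \emph{reached}. The closest dynamic result we know is by Arnold and Wooders (2005), who study club formation with a remainder of leftover players when all agents are identical and have single-peaked preferences over club size.

Section \ref{sec:prelim} sets out the model. Section \ref{sec:results} states the three theorems and shows in what sense the first two are sharp. Section \ref{sec:app} gives applications, and Section \ref{sec:final} concludes. The theorems are proved in Appendices \ref{app:main}--\ref{app:notypes}.

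\section{Preliminaries}\label{sec:prelim}

Let $N$ be a set of $n$ agents. A \emph{coalition} $C$ is a non-empty set of agents together with a payoff $u_i(C)\geq0$ for each member $i$. A \emph{game} consists of a finite set $\K$ of \emph{permissible} coalitions and a \emph{switching cost} $\varepsilon\geq0$. Every singleton is permissible and pays $0$. Two larger coalitions may have the same members and different payoffs, which models alternative contracts. Throughout, coalitions have at most $k\geq2$ members.

A game is \emph{strict} if $\varepsilon=0$, there is at most one permissible coalition on each set of agents, and no agent gets the same payoff in two coalitions. This is the model of Bonifacio, Inarra and Neme (2024). In a strict game we write $C\succ_iD$ for $u_i(C)>u_i(D)$.

A \emph{(coalition) structure} $\pi$ is a partition of $N$ into permissible coalitions, and $u_i(\pi)$ is the payoff of $i$ in it. An agent is \emph{single} if her coalition is a singleton, and \emph{matched} otherwise. A permissible coalition $C$ \emph{blocks} $\pi$ if $u_i(C)>u_i(\pi)+\varepsilon$ for all $i\in C$. A structure is \emph{stable} if nothing blocks it.

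In a \emph{move}, a blocking coalition $C$ forms and every coalition that meets $C$ is dissolved. The members of dissolved coalitions who are not in $C$ are \emph{abandoned} and become single. A \emph{path} is a finite, possibly empty, sequence of moves.

\begin{definition}
An \textbf{absorbing set} is a minimal non-empty set of structures that no move leaves. It is \textbf{trivial} if it consists of one structure, which is then stable. A game \textbf{converges to stability} if all its absorbing sets are trivial.
\end{definition}

Suppose that at each step every blocking coalition is selected with probability bounded away from zero. Then, almost surely, the process enters an absorbing set and visits each of its structures infinitely often. In a game that converges to stability, it stops.

A game \emph{has $t$ types} if $N$ is partitioned into at most $t$ classes such that every permutation of $N$ that preserves the classes maps permissible coalitions to permissible coalitions, with payoffs carried along. The images of a coalition under these permutations are its \emph{copies}, and they make up its \emph{kind}. Let $m$ be the number of non-singleton kinds. A coalition may contain several agents of one type and may pay them differently. The \emph{profile} of a structure lists the number of coalitions of each kind, singletons included.

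\begin{definition}
A structure $\pi$ is \textbf{stable up to the remainder} $R\subseteq N$ if $R$ is a union of coalitions of $\pi$ and no coalition disjoint from $R$ blocks $\pi$.
\end{definition}

Thus the agents outside $R$ form a stable structure of their own subgame. The notion follows the remainder cores of Kovalenkov and Wooders (2003).

We use Scarf's lemma in the following form (see Cs\'aji, 2025, Lemma 2.7).

\begin{lemma}[Scarf, 1967]\label{scarf}
Let $Q$ be a non-negative matrix with no zero column, and let $q\geq0$. Suppose that each row $i$ strictly orders the columns $j$ with $Q_{ij}>0$. Then $\{x\geq0:Qx\leq q\}$ has an extreme point $x$ that dominates every column. That is, for each column $j$ there is a row $i$ with $Q_{ij}>0$ and $(Qx)_i=q_i$ that ranks every column $l$ with $Q_{il}x_l>0$ at least as high as $j$.
\end{lemma}

\section{Absorbing sets of large games}\label{sec:results}

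\subsection{Stability up to a bounded remainder}

\begin{theorem}\label{th:main}
Consider a game with $t$ types and coalitions of at most $k$ members. From every structure there is a path to a structure that is stable up to a remainder of at most $4kt$ agents. In particular, every absorbing set contains such a structure. The length of the path is bounded by a fixed polynomial in $n$ and $m$.
\end{theorem}

The bound depends neither on $n$ nor on the number of contracts. For instance, if each type has at least $r$ agents, the remainder is at most a fraction $4k/r$ of the population, however many types there are.

The proof is in Appendix \ref{app:main}. Single agents can be arranged almost stably by Scarf's lemma, so the difficulty lies with the coalitions already in place. We first dissolve as many of them as possible. We then set aside a few \emph{witnesses}: the worst-paid matched agent of each type, and some singles. A deviation that attracted two matched agents could be redirected to a witness and would reduce the number of coalitions further. So the deviations that still threaten existing coalitions attract one matched agent at a time, as in a vacancy chain, and these can be exhausted directly.

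The order of the bound cannot be improved, even if reachability is ignored.

\begin{proposition}\label{prop:lower}
Let $k$ be even and let $t$ be a multiple of $3$. There are arbitrarily large games with $t$ types and coalitions of at most $k$ members in which no structure is stable up to a remainder of fewer than $kt/6$ agents.
\end{proposition}

\begin{proof}
Write $k=2h$, let $\varepsilon=0$, and fix $r\geq1$. Split the types into unrelated triples, each indexed modulo $3$, and give each type $2hr-1$ agents. A permissible non-singleton coalition consists of $h$ agents of a type $j-1$, who get $2$, and $h$ agents of type $j$, who get $1$.

Fix a structure and a triple. Each type takes part in at most $2r-1$ non-singleton coalitions. The three counts have an even sum, so some type $j$ takes part in at most $2r-2$. Hence at least $2h-1$ agents of type $j$ are single, and at least $2h-1$ agents of type $j-1$ get less than $2$. Any $h$ of the former block together with any $h$ of the latter. So the remainder contains at least $h$ agents from each triple.
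\end{proof}

\subsection{Exact convergence in replicas}

Fix a strict game with agents $1,\ldots,t$ and permissible coalitions $\K$. For a vector $b$ of positive integers, the \emph{$b$-replica} has $b_i$ agents of type $i$. Its coalitions are obtained by taking some $C\in\K$ and choosing one agent of each type $i\in C$, who gets $u_i(C)$.

A \emph{fractional structure} is a vector $y\in\mathbb R_+^{\K}$ with $\sum_{C\ni i}y_C=b_i$ for all $i$. It is \emph{stable} if every $C\in\K$ has a member $i$ such that $D\succeq_iC$ for all $D\ni i$ with $y_D>0$. The integral fractional structures are the profiles of the replica, and for them the two notions of stability agree. A stable fractional structure exists by Lemma \ref{scarf}.

A \emph{basis} is a set of $t$ coalitions of $\K$, singletons allowed, with linearly independent incidence vectors.

\begin{definition}
A population $b$ is \textbf{generic} if it has no zero coordinate in any basis. It is \textbf{$M$-generic} if all its coordinates in all bases have absolute value at least $M$.
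\end{definition}

Genericity excludes finitely many hyperplanes. For fixed $M$, the share of vectors in $\{1,\ldots,B\}^t$ that are not $M$-generic is $O(1/B)$.

\begin{theorem}\label{th:exact}
For each $t$ there are constants $c$ and $M$ with the following property. Take any strict game with $t$ agents, any $M$-generic $b$, and any absorbing set $\A$ of the $b$-replica. There is a stable fractional structure $y$, supported on a basis, such that:
\begin{enumerate}[(i)]
\item some structure in $\A$ has a profile within $c$ of $y$ in every coordinate;
\item if $y$ is integral, then $\A$ is trivial and its structure has profile $y$.
\end{enumerate}
In particular, if every stable fractional structure is integral, the $b$-replica converges to stability.
\end{theorem}

The proof is in Appendix \ref{app:exact}. In roommate problems, non-trivial absorbing sets correspond to certain stable partitions with odd rings (Tan, 1991; Inarra, Larrea and Molis, 2013), and these give stable fractional structures that are not integral. Theorem \ref{th:exact} shows that in generic replicas the same object lies behind every non-trivial absorbing set, for coalitions of any size.

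\begin{corollary}\label{cor:exact}
For each $t$ there is an integer $r_0$ such that, for every strict game with $t$ agents:
\begin{enumerate}[(i)]
\item if $b$ is generic and $r$ is a positive multiple of $r_0$, the $rb$-replica converges to stability;
\item if the incidence matrix of $\K$ is totally unimodular, the $b$-replica converges to stability for every $M$-generic $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $M$ to be an integer. The determinant of a basis has absolute value at most $t!$. With $r_0=M\cdot(t!)!$, the coordinates of $rb$ in any basis are therefore non-zero integer multiples of $M$. In case (ii) every basis has determinant $\pm1$. In both cases the population is $M$-generic and the vector $y$ of Theorem \ref{th:exact} is integral.
\end{proof}

Some divisibility condition is needed in (i), since otherwise a stable structure may not exist. The next example shows that genericity is needed too.

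\begin{example}\label{ex:degenerate}
Consider the following game, with singletons omitted.
\begin{center}\small\upshape
\begin{tabular}{ccccccc}\toprule
$\mathbf1$&$\mathbf2$&$\mathbf3$&$\mathbf4$&$\mathbf5$&$\mathbf6$&$\mathbf7$\\\midrule
$13$&$12567$&$34$&$24$&$12567$&$12567$&$12567$\\
$12567$&$24$&$13$&$34$&$56$&$67$&$57$\\
&&&&$57$&$56$&$67$\\\bottomrule
\end{tabular}
\end{center}
Let every type have $r\geq1$ agents. The structure with $r$ copies each of $12567$ and $34$ is stable. Start instead from $r-1$ copies of each, together with one copy of $13$ and one of $24$. All agents of types $1$--$4$ are matched, and each of these four coalitions is the last listed choice of one of these types. So none of the four blocks. Members of $12567$ have no interest in $56$, $67$ or $57$, and the three remaining agents cycle through these pairs forever. Thus no equal replica converges to stability.\hfill$\Diamond$
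\end{example}

\subsection{Games without types}

If no two agents are alike, Theorem \ref{th:main} says nothing. Instability can then be measured by counting blocking coalitions, as Eriksson and H\"aggstr\"om (2008) do for matchings.

\begin{theorem}\label{th:notypes}
For every $k$ and $\eta>0$ there is $n_0$ with the following property. In every strict game with $n\geq n_0$ agents and coalitions of at most $k$ members, there is a path from every structure to one that is blocked by at most $\eta n^k$ coalitions.
\end{theorem}

The proof is in Appendix \ref{app:notypes}. The result has force when a positive fraction of all groups of size $k$ is permissible, as in multi-sided matching with complete lists.

\section{Applications}\label{sec:app}

\subsection{Continuous characteristics and transfers}

Suppose that each agent has a characteristic in a compact metric space. For each size from $2$ to $k$, a continuous function gives an agent's payoff in terms of her own characteristic and, symmetrically, those of her partners. A group is permissible if all its payoffs are non-negative, and there is no switching cost.

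\begin{corollary}
For each $\eta>0$ there is a constant $c(\eta)$, independent of the population, with the following property. From every structure there is a path to one in which every coalition that would raise all its members' payoffs by more than $\eta$ meets a fixed set of at most $c(\eta)$ agents.
\end{corollary}

\begin{proof}
Split the space into finitely many cells, say $t$, so small that replacing characteristics by representatives of their cells changes payoffs by at most $\eta/4$. Define an auxiliary game with these $t$ types and switching cost $\eta/2$. Every group of at most $k$ agents is permissible, with the payoffs computed at the representatives and truncated below at $0$. These are within $\eta/4$ of the truncated true payoffs. So each auxiliary move from a true structure is a true move, and a coalition with true gains above $\eta$ blocks in the auxiliary game. Apply Theorem \ref{th:main}.
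\end{proof}

Next, suppose that there are $t$ types and that each group of two to $k$ agents can choose from a compact set of non-negative payoff vectors, which depends only on the types of its members. A group blocks if it can make all its members strictly better off. This covers transferable and non-transferable utility, in the setting of the partitioning games of Kaneko and Wooders (1982).

\begin{corollary}
For each $\eta>0$, there is a path from every structure to one in which every group that could raise all its members' payoffs by more than $\eta$ meets a fixed set of at most $4kt$ agents.
\end{corollary}

\begin{proof}
In each payoff set choose a finite $\eta$-net for the maximum norm. Add the initial payoff vectors and close under permutations that preserve types. Apply Theorem \ref{th:main} to the resulting finite game with $\varepsilon=0$.
\end{proof}

\subsection{Continuum economies}

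Fix finitely many types and kinds, and let each type be a continuum of finite mass. A \emph{state} $x$ gives the mass of coalitions of each kind, singletons included. A move takes $x$ to $x+\lambda(z'-z)$. Here $z$ and $z'$ are the profiles before and after a move among finitely many agents, $\lambda>0$, and $\lambda z\leq x$. A state is stable if no move is possible.

\begin{corollary}
For every state $x$, the closure of the set of states reachable from $x$ contains a stable state.
\end{corollary}

\begin{proof}
For each integer $L$, apply Theorem \ref{th:main} to a finite structure with profile $\lfloor Lx\rfloor$, and let $z^L$ be the final profile. Scaling the path by $1/L$ shows that $z^L/L+x-\lfloor Lx\rfloor/L$ is reachable from $x$. Along a subsequence these states, and also $z^L/L$, converge to a state $x^*$. Suppose that a move based on a profile $z$ is possible at $x^*$. Then every kind present in $z$ has unboundedly many copies in $z^L$ along the subsequence. So the move can eventually be made outside the remainder of $4kt$ agents, a contradiction.
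\end{proof}

In the language of Demuynck, Herings, Saulle and Seel (2019), every such economy has the weak improvement property: each state is asymptotically dominated by a stable one.

\section{Final remarks}\label{sec:final}

In a game with finitely many types, every absorbing set comes within a bounded number of agents of stability. In generic replicas of a strict game, a non-trivial absorbing set requires a stable fractional structure that cannot be realized with whole agents. The proofs do not use the reduced forms of Bonifacio, Inarra and Neme (2024), and Theorem \ref{th:main} covers indifferences, which those authors leave open.

Three limitations should be kept in mind. First, Theorems \ref{th:main} and \ref{th:notypes} imply that random blocking keeps returning to almost stable structures. They do not say that it stays there, or that it arrives quickly. Second, we have not optimized the constant $M$ in Theorem \ref{th:exact} or sought a rate in Theorem \ref{th:notypes}. Third, the proofs use the assumption that abandoned agents become single. We do not know whether Theorem \ref{th:main} survives when they stay together.

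\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Aharoni, R. and T. Fleiner} (2003): ``On a lemma of Scarf,'' \emph{Journal of Combinatorial Theory, Series B}, 87, 72--80.

\textsc{Arnold, T. and M. Wooders} (2005): ``Dynamic club formation with coordination,'' working paper, Vanderbilt University.

\textsc{Azevedo, E. M. and J. W. Hatfield} (2018): ``Existence of equilibrium in large matching markets with complementarities,'' working paper.

\textsc{Bogomolnaia, A. and M. O. Jackson} (2002): ``The stability of hedonic coalition structures,'' \emph{Games and Economic Behavior}, 38, 201--230.

\textsc{Bonifacio, A. G., E. Inarra and P. Neme} (2024): ``A characterization of absorbing sets in coalition formation games,'' \emph{Games and Economic Behavior}, 148, 1--22.

\textsc{Che, Y.-K., J. Kim and F. Kojima} (2019): ``Stable matching in large economies,'' \emph{Econometrica}, 87, 65--110.

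\textsc{Chung, K.-S.} (2000): ``On the existence of stable roommate matchings,'' \emph{Games and Economic Behavior}, 33, 206--230.

\textsc{Cs\'aji, G.} (2025): ``Near-feasible solutions to complex stable matching problems,'' arXiv:2502.02503.

\textsc{Cseh, \'A. and M. Skutella} (2019): ``Paths to stable allocations,'' \emph{International Journal of Game Theory}, 48, 835--862.

\textsc{Demuynck, T., P. J.-J. Herings, R. D. Saulle and C. Seel} (2019): ``The myopic stable set for social environments,'' \emph{Econometrica}, 87, 111--138.

\textsc{Diamantoudi, E., E. Miyagawa and L. Xue} (2004): ``Random paths to stability in the roommate problem,'' \emph{Games and Economic Behavior}, 48, 18--28.

\textsc{Eriksson, K. and O. H\"aggstr\"om} (2008): ``Instability of matchings in decentralized markets with various preference structures,'' \emph{International Journal of Game Theory}, 36, 409--420.

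\textsc{Hoefer, M. and L. Wagner} (2014): ``Matching dynamics with constraints,'' arXiv:1409.4304.

\textsc{Inarra, E., C. Larrea and E. Molis} (2013): ``Absorbing sets in roommate problems,'' \emph{Games and Economic Behavior}, 81, 165--178.

\textsc{Kahn, J.} (1996): ``Asymptotically good list-colorings,'' \emph{Journal of Combinatorial Theory, Series A}, 73, 1--59.

\textsc{Kaneko, M. and M. H. Wooders} (1982): ``Cores of partitioning games,'' \emph{Mathematical Social Sciences}, 3, 313--327.

\textsc{Kang, D. Y., T. Kelly, D. K\"uhn, A. Methuku and D. Osthus} (2021): ``Graph and hypergraph colouring via nibble methods: A survey,'' arXiv:2106.13733.

\textsc{Klaus, B. and F. Klijn} (2007): ``Paths to stability for matching markets with couples,'' \emph{Games and Economic Behavior}, 58, 154--171.

\textsc{K\'oczy, L. \'A. and L. Lauwers} (2004): ``The coalition structure core is accessible,'' \emph{Games and Economic Behavior}, 48, 86--93.

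\textsc{Kojima, F. and M. U. \"Unver} (2008): ``Random paths to pairwise stability in many-to-many matching problems: a study on market equilibration,'' \emph{International Journal of Game Theory}, 36, 473--488.

\textsc{Kovalenkov, A. and M. Wooders} (2003): ``Approximate cores of games and economies with clubs,'' \emph{Journal of Economic Theory}, 110, 87--120.

\textsc{Nguyen, T. and R. Vohra} (2018): ``Near-feasible stable matchings with couples,'' \emph{American Economic Review}, 108, 3154--3169.

\textsc{Pippenger, N. and J. Spencer} (1989): ``Asymptotic behavior of the chromatic index for hypergraphs,'' \emph{Journal of Combinatorial Theory, Series A}, 51, 24--42.

\textsc{Roth, A. E. and J. H. Vande Vate} (1990): ``Random paths to stability in two-sided matching,'' \emph{Econometrica}, 58, 1475--1480.

\textsc{Scarf, H. E.} (1967): ``The core of an $N$ person game,'' \emph{Econometrica}, 35, 50--69.

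\textsc{Tan, J. J. M.} (1991): ``A necessary and sufficient condition for the existence of a complete stable matching,'' \emph{Journal of Algorithms}, 12, 154--178.
\par}

\appendix

\section{Proof of Theorem \ref{th:main}}\label{app:main}

The path has three stages. The first dissolves coalitions, the second exhausts the deviations that still threaten existing coalitions, and the third arranges the singles.\footnote{For games with a common ranking, Hoefer and Wagner (2014) also displace existing coalitions through chains of moves before building new ones.}

For a structure $\pi$, let $|\pi|$ be its number of non-singleton coalitions and $s_\tau(\pi)$ its number of singles of type $\tau$. Call $\tau$ \emph{scarce} in $\pi$ if $s_\tau(\pi)<2k-1$, and \emph{abundant} otherwise. The \emph{floor} of $\tau$ is the least payoff of a matched agent of that type, or $\infty$ if there is none. The \emph{height} of a value $v$ for type $\tau$ is the number of distinct payoffs below $v$ that this type receives in permissible coalitions. Heights are at most $km+1$.

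\subsection*{Stage 1}

Compare structures lexicographically by the following criteria:
\begin{enumerate}[(C1)]
\item smaller $|\pi|$;
\item smaller sum of the heights of the floors;
\item larger $\sum_\tau\min\{s_\tau(\pi),2k-1\}$;
\item larger sum of the heights of the payoffs of agents whose types are scarce in $\pi$.
\end{enumerate}
Move to a structure $\pi_0$ that is best among those reachable from the initial one. Let $w_\tau$ be its floors. From now on, ``scarce'' and ``abundant'' refer to $\pi_0$.

For each type with $w_\tau<\infty$, choose a matched agent with payoff $w_\tau$, its \emph{witness}. Let $R_1$ be the union of the witnesses' coalitions. Let $R_2$ consist of $\min\{s_\tau(\pi_0),2k-1\}$ singles of each type $\tau$. Agents outside $R_1\cup R_2$ are \emph{free}, and a coalition is free if all its members are. Moves by free coalitions leave $R_1\cup R_2$ untouched.

Keeping the witnesses in place prevents every floor from rising. So (C1) and (C2) give the following.
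\begin{quote}
$(*)$ Suppose that $\sigma$ is reachable from $\pi_0$, contains the witnesses' coalitions, and has $|\sigma|\leq|\pi_0|$. Then $|\sigma|=|\pi_0|$ and $\sigma$ has the floors $w_\tau$.
\end{quote}

A \emph{shift} is a move by a free coalition that dissolves exactly one non-singleton coalition. Let $\mathcal S$ be the set of structures reachable from $\pi_0$ by shifts, including $\pi_0$.

\begin{lemma}\label{lem:shift}
If a free coalition blocks some $\sigma\in\mathcal S$, then all its members have abundant types.
\end{lemma}

\begin{proof}
By $(*)$, every $\sigma\in\mathcal S$ ties with $\pi_0$ in (C1) and (C2). The agents of $R_2$ are single in $\sigma$, so (C3) forces $\min\{s_\tau(\sigma),2k-1\}=\min\{s_\tau(\pi_0),2k-1\}$ for all $\tau$. Hence $\sigma$ has the same scarce types as $\pi_0$, and no free agent of a scarce type is single in $\sigma$.

Since this holds throughout $\mathcal S$, no shift within $\mathcal S$ abandons an agent of a scarce type. The payoffs of these agents thus never fall, and by (C4) none of them belongs to a coalition formed in such a shift.

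Now let a free coalition $C$ block $\sigma$. If all its members are single, they have abundant types. Otherwise, by (C1), forming $C$ dissolves exactly one non-singleton coalition. It is then a shift, and again all members have abundant types.
\end{proof}

Call a coalition \emph{eligible} if all its members have abundant types and get more than $\varepsilon$. Say that $C'$ \emph{displaces} $C$ if there are $i\in C$ and $i'\in C'$ of the same type with $u_{i'}(C')>u_i(C)+\varepsilon$. Both notions depend only on kinds.

Let $\Gamma$ be the set of coalitions $C$ for which there is a chain $C_0,C_1,\ldots,C_p=C$, with $p\geq1$, such that $C_0$ is a free non-singleton coalition of $\pi_0$ and each of $C_1,\ldots,C_p$ is eligible and displaces its predecessor. The set $\Gamma$ is closed under taking copies.

\begin{lemma}\label{lem:gamma}
In a coalition $C\in\Gamma$, every member gets at least the floor $w_\tau$ of her type $\tau$, and at most one member gets more than $w_\tau+\varepsilon$.
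\end{lemma}

\begin{proof}
Take a shortest chain for $C$, so that $p\leq m$. Starting from $\pi_0$ and $D_0=C_0$, we form copies $D_1,\ldots,D_p$ of $C_1,\ldots,C_p$ in turn. The copy $D_q$ consists of one member of $D_{q-1}$, who gains more than $\varepsilon$, and of agents who are currently single. The former exists because $C_q$ displaces $C_{q-1}$. The latter exist because at most $k$ singles of $\pi_0$ are matched at any time, which leaves at least $k-1$ singles of each abundant type. As $C_q$ is eligible, $D_q$ blocks. Its formation dissolves $D_{q-1}$ and no other non-singleton coalition.

The final structure satisfies the hypotheses of $(*)$ and contains $D_p$. This proves the first claim.

Suppose that a member of $D_p$ other than the one taken from $D_{p-1}$ gets more than $w_\tau+\varepsilon$, where $\tau$ is her type. In the last move, replace her by the witness of $\tau$. The resulting copy still blocks, and it dissolves both $D_{p-1}$ and the witness's coalition. This contradicts (C1).
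\end{proof}

\subsection*{Stage 2}

A \emph{$\Gamma$-move} is a move by a free coalition in $\Gamma$. By Lemma \ref{lem:gamma}, after any sequence of $\Gamma$-moves from $\pi_0$, every matched agent of type $\tau$ gets at least $w_\tau$. By the same lemma, a coalition in $\Gamma$ that blocks such a structure has at most one matched member.

Now compare structures lexicographically by:
\begin{enumerate}[(D1)]
\item larger $|\pi|$;
\item larger number of types that have a free single;
\item larger sum of the heights of the payoffs of free agents whose types have no free single.
\end{enumerate}
Starting from $\pi_0$, make $\Gamma$-moves that improve the structure until none is left. Let $\pi_1$ be the result. Let $R_3$ contain one free single of each type that has one in $\pi_1$.

\begin{lemma}\label{lem:exhaust}
No coalition in $\Gamma$ that is disjoint from $R_1\cup R_2\cup R_3$ blocks $\pi_1$.
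\end{lemma}

\begin{proof}
Suppose that $C$ does. If all its members are single, forming it improves (D1). So $C$ has exactly one matched member $i$. If the type of $i$ has a free single, replace $i$ by the agent of that type in $R_3$. This copy of $C$ consists of free singles, and it blocks because it is eligible. Forming it improves (D1).

So the type of $i$ has no free single. Form $C$. Then $|\pi|$ is unchanged and the agents of $R_3$ remain single. If an abandoned agent has a type that had no free single, (D2) improves. If not, the set of types with a free single is unchanged, no agent counted in (D3) loses, and $i$ gains. Each case contradicts the choice of $\pi_1$.
\end{proof}

\begin{lemma}\label{lem:shadow}
There is $\sigma\in\mathcal S$ with $u_i(\sigma)\leq u_i(\pi_1)$ for all $i$. It is reached from $\pi_0$ by at most as many shifts as there are moves in Stage 2.
\end{lemma}

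\begin{proof}
We show by induction that each structure of Stage 2 is obtained from some $\sigma\in\mathcal S$ by grouping some singles of $\sigma$ into additional coalitions. This is true of $\pi_0$. Let $C$ be formed next. If $C$ has no matched member, or its matched member lies in an additional coalition, the same $\sigma$ works.

Otherwise its matched member lies in a non-singleton coalition of $\sigma$. The other members of $C$ are single in $\sigma$ and lie in no additional coalition. So $C$ blocks $\sigma$, and forming it is a shift to some $\sigma'\in\mathcal S$. The new structure is $\sigma'$ with the same additional coalitions.
\end{proof}

\subsection*{Stage 3}

Let $X$ be the set of singles of $\pi_1$ outside $R_1\cup R_2\cup R_3$. The next lemma is the usual rounding of a solution to Scarf's lemma.

\begin{lemma}\label{lem:static}
By forming disjoint coalitions within $X$, one can move from $\pi_1$ to a structure $\pi_2$ with the following property. There is a set $R_4\subseteq X$ of at most $kt$ singles of $\pi_2$ such that no coalition contained in $X\setminus R_4$ blocks $\pi_2$.
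\end{lemma}

\begin{proof}
Apply Lemma \ref{scarf} with one row for each type. The columns are the kinds that have a copy within $X$ and pay all members more than $\varepsilon$. Let $Q_{\tau C}$ be the number of members of $C$ of type $\tau$, and $q_\tau$ the number of agents of that type in $X$. Row $\tau$ ranks columns by the least payoff they give to a member of type $\tau$, with ties broken arbitrarily. The extreme point $x$ has at most $t$ positive coordinates.

Form $\lfloor x_C\rfloor$ disjoint copies of each kind $C$. Let $R_4$ consist of the agents of $X$ who remain single and whose types satisfy $(Qx)_\tau=q_\tau$. Then
\[
|R_4|\leq\sum_\tau\sum_CQ_{\tau C}\bigl(x_C-\lfloor x_C\rfloor\bigr)\leq kt.
\]
A blocking coalition within $X\setminus R_4$ would be a copy of a column, and that column is dominated in some row $\tau$. Its worst-paid member of type $\tau$ is not in $R_4$, so she is matched in $\pi_2$. By domination, she already gets at least what the coalition offers her, a contradiction.
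\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The set $R=R_1\cup R_2\cup R_3\cup R_4$ is a union of coalitions of $\pi_2$, and
\[
|R|\leq kt+(2k-1)t+t+kt=4kt.
\]
Suppose that a coalition $C$ disjoint from $R$ blocks $\pi_2$. No payoff falls in Stage 3, so $C$ blocks $\pi_1$. It therefore also blocks the structure $\sigma$ of Lemma \ref{lem:shadow}. By Lemma \ref{lem:shift}, $C$ is eligible.

By Lemma \ref{lem:static}, $C$ is not contained in $X$. So it contains a free agent who is matched in $\pi_1$. Her coalition is either a free coalition of $\pi_0$ or a member of $\Gamma$, and $C$ displaces it. Hence $C\in\Gamma$, which contradicts Lemma \ref{lem:exhaust}.

It remains to bound the length of the path. We may assume $k,t\leq n$. Each of (C1)--(C4) and (D1)--(D3) takes a number of values bounded by a polynomial in $n$ and $m$. So Stage 2 has at most $L$ moves for a fixed polynomial $L$, and Stage 3 has at most $n$ moves. To reach the contradiction above, we compared $\pi_0$ only with structures reachable from it in at most $L+m+1$ moves. It is therefore enough, in Stage 1, to follow improving paths of at most this length until none exists. There are polynomially many such improvements.
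\end{proof}

\section{Proof of Theorem \ref{th:exact}}\label{app:exact}

Write $s_i$ for the number of singles of type $i$. Call a structure in $\A$ \emph{extremal} if it is lexicographically best in $\A$ for:
\begin{enumerate}[(E1)]
\item larger $\sum_i\min\{s_i,2\}$;
\item larger total payoff of the agents whose types have no singles.
\end{enumerate}
We use the following observation twice.
\begin{quote}
$(**)$ If a path starts at an extremal structure and none of its moves lowers any $\min\{s_i,2\}$, then it ends at an extremal structure.
\end{quote}
Indeed, by (E1) all the numbers $\min\{s_i,2\}$ stay constant. So no agent of a type without singles is ever abandoned, and (E2) cannot fall.

\begin{lemma}\label{lem:near}
There is $c=c(t)$ such that the following holds when $M>c$. Some extremal structure has a profile within $c$ of a stable fractional structure $y$. The support of $y$ is a basis $\{D_1,\ldots,D_t\}$, where $D_i$ is the worst coalition for $i$ among those in the support that contain $i$. Moreover, $y_{D_i}\geq M$ for all $i$.
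\end{lemma}

\begin{proof}
Take an extremal structure and set aside $\min\{s_i,2\}$ singles of each type. Apply Theorem \ref{th:main} to the other agents. By $(**)$, the result is extremal. Deleting the remainder and the singles set aside removes at most $4t^2+2t\leq6t^2$ agents. It leaves a stable profile $x'$ for a population $b'$ with $\|b-b'\|_1\leq6t^2$.

The inverse of a basis matrix has entries of absolute value at most $(t-1)!$. So in every basis, the coordinates of $b$ and $b'$ differ by at most $c_0=6t^2(t-1)!$. Put $c=c_0+6t^2$.

If the support of $x'$ did not span $\mathbb R^t$, we could extend a maximal independent subset of it to a basis by adding singletons. Then $b'$ would have a zero coordinate in that basis, contradicting $M>c_0$. So the support spans. By stability, every coalition in the support is the worst in the support for one of its members. Hence the support has exactly $t$ elements, and $i\mapsto D_i$ is a bijection onto it.

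Let $y$ be the coordinate vector of $b$ in this basis, extended by zeros. Since $x'_{D_i}>0$, $|y_{D_i}-x'_{D_i}|\leq c_0$ and $|y_{D_i}|\geq M>c_0$, we have $y_{D_i}\geq M$. Finally, $y$ is stable because it has the same support as $x'$.
\end{proof}

This proves part (i). Call a type $i$ \emph{slack} if $D_i=\{i\}$, and \emph{tight} otherwise. If $j\in D_i$ and $j\neq i$, then $D_i\succ_jD_j$. So an agent of a tight type $i$ whose coalition is worse than $D_i$ can always be \emph{fired}, in the following sense. She forms a copy of $D_i$ by taking, for every other $j\in D_i$, an agent of type $j$ from a copy of $D_j$. If $j$ is slack, that agent is single.

Each path constructed below has length bounded in terms of $t$ alone. We choose $M$ so large that at least two copies of every $D_j$ are present throughout these paths. Then all the firings are possible, and each slack type always has at least two singles.

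By the stability of $y$, a non-singleton coalition $C$ outside the basis has a member $i$ with $D_i\succ_iC$, and this type is tight. Firing that member dissolves the copy of $C$ and uses no single of a tight type. The structure of Lemma \ref{lem:near} contains at most $6t^2$ such coalitions. Dissolve them all. By $(**)$ we obtain an extremal structure $\pi^*$ whose non-singleton coalitions are all copies of basis coalitions. All later moves preserve this last property.

Define a directed graph on the tight types, with an arc $i\to j$ when $j\in D_i$ and $j\neq i$. Let $P$ be the matrix with $P_{ji}=1$ if $i\to j$, and $P_{ji}=0$ otherwise. For the current profile $x$ and each tight $i$, put $d_i=y_{D_i}-x_{D_i}$. Counting the agents of each tight type gives
\begin{equation}\label{eq:sd}
s=(I+P)d.
\end{equation}
Firing a single of type $i$ creates one copy of $D_i$ and dissolves one copy of $D_j$ for each arc $i\to j$. Among tight types, it abandons one agent of type $l$ for each walk $i\to j\to l$. Thus
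\begin{equation}\label{eq:fire}
d\mapsto d+(P-I)e_i,\qquad s\mapsto s+(P^2-I)e_i.
\end{equation}

The matrix $I+P$ is the tight block of the basis matrix, whose slack columns are unit vectors. So it is non-singular. It is block triangular with respect to the strongly connected components $Z$ of the graph, so each diagonal block $I+P_Z$ is non-singular too.

Call a component \emph{branching} if it is neither a single vertex nor a directed cycle. Let $E$ be the set of tight types at which some walk of even length, possibly zero, ends after starting from a tight type that has singles in $\pi^*$.

\begin{lemma}\label{lem:branch}
If a branching component $Z$ meets $E$, then every type in $Z$ has a single in $\pi^*$.
\end{lemma}

\begin{proof}
We first show that every $i\in Z\cap E$ has a single in $\pi^*$. Suppose not, and take an even walk to $i$ from a type with singles. Fire one such single, then the agent abandoned two steps further along the walk, and so on. This produces a single of type $i$.

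Since $Z$ is strongly connected and has a vertex with two outgoing arcs in $Z$, there are two different closed walks from $i$ in $Z$ with the same even length $2q$. Here $q$ is bounded in terms of $t$. Fire the new single. In each of $q-1$ further rounds, fire all agents of types in $Z$ who were abandoned in the previous round. The last round abandons $(P_Z^{2q})_{ii}\geq2$ agents of type $i$. Only one single of $\pi^*$ with a tight type has been used. So (E1) has gained $2$ and lost at most $1$, contradicting extremality.

It remains to show that $Z\subseteq E$. Otherwise there is an arc $i\to j$ in $Z$ with $i\in E$ and $j\notin E$. Extend it to a closed walk of even length in $Z$, by traversing a cycle twice. Starting with a single of $\pi^*$ of type $i$, fire along this walk as above. The last firing abandons an agent of type $i$, so in the end no tight type has fewer singles than in $\pi^*$. By (E1), the types without singles are the same at the end as in $\pi^*$.

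The fired types lie in $Z\cap E$, so they have singles in $\pi^*$. An agent of a type without singles is therefore never fired. Had she been abandoned, she would still be single at the end. So no such agent has lost. Type $j$ has no singles in $\pi^*$, and one of its agents has moved from $D_j$ to $D_i$. Hence (E2) has increased, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exact}(ii)]
Let $y$ be integral. Order the components so that arcs between them go from earlier to later ones. Starting from $\pi^*$, we make $d$ vanish on one component after another.

While treating $Z$, we form only copies of $D_i$ with $i\in Z$. The member of type $i$ is single, and a member of a type $j\notin Z$ is taken from a copy of $D_j$. Other members of types $j\in Z$ are either single or taken from copies of $D_j$. Such moves do not change $d$ on earlier components and use no singles of later ones. They also preserve the property that every tight type with singles lies in $E$. As $d=0$ on earlier components, \eqref{eq:sd} gives
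\[
s_Z=(I+P_Z)d_Z.
\]
If $d_Z\geq0$, the singles of types in $Z$ are exactly those needed for $d_i$ more copies of each $D_i$, $i\in Z$. Forming these copies gives $d_Z=0$. We call this \emph{filling}. There are four cases.

\emph{1. $Z$ is a single vertex.} Then $d_Z=s_Z\geq0$, and we fill.

\emph{2. $Z$ is a directed cycle.} Its length is odd, because $I+P_Z$ is non-singular. The number of singles of types in $Z$ is $2\sum_{i\in Z}d_i$, which is even because $y$ is integral. Firing one of these singles replaces her by a single two steps further along the cycle. So, given two of them, we can keep one fixed and advance the other until their types are joined by an arc $i\to j$. We then form $D_i$ with both of them, which reduces the number of singles in $Z$ by two. Eventually $s_Z=0$, and so $d_Z=0$.

\emph{3. $Z$ is branching and disjoint from $E$.} Then $s_Z=0$, so already $d_Z=0$.

\emph{4. $Z$ is branching and meets $E$.} Let $s^0$ and $d^0$ be the current values of $s_Z$ and $d_Z$. By Lemma \ref{lem:branch}, $s^0\geq\one$. In round $r=0,1,2,\ldots$, fire $(P_Z^r\one)_i$ singles of each type $i\in Z$. By \eqref{eq:fire}, just before round $r$ we have
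\[
d_Z=d^0+P_Z^r\one-\one,\qquad
s_Z=P_Z^r\one+(s^0-\one)+(P_Z^{r+1}\one-P_Z\one).
\]
Since $P_Z\one\geq\one$, the vectors $P_Z^r\one$ are non-decreasing in $r$. So $s_Z\geq P_Z^r\one$, and round $r$ is feasible. The entry $(P_Z^r\one)_i$ counts the walks of length $r$ in $Z$ that end at $i$. It tends to infinity because $Z$ is branching. So eventually $d_Z\geq0$, and we fill.

In each case, the number of moves is bounded in terms of $t$ and the current $\|d\|_\infty$. A move changes each $d_i$ by at most one, and at $\pi^*$ the norm $\|d\|_\infty$ is bounded in terms of $t$. So the total length is bounded in terms of $t$, as required for the choice of $M$.

At the end $d=0$, so the profile is $y$. This structure is stable and belongs to $\A$. Hence it is the only element of $\A$.
\end{proof}

\section{Proof of Theorem \ref{th:notypes}}\label{app:notypes}

We use the theorem of Pippenger and Spencer (1989) in the form due to Kahn (1996). For the version with repeated edges, see Kang et al.\ (2021, Section 2.1).

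\begin{lemma}\label{lem:ps}
For all $k$ and $\gamma>0$ there is $\delta>0$ with the following property. Consider a multi-hypergraph with edges of size at most $k$, in which each vertex lies in at most $\Delta$ edges and each pair of vertices in at most $\delta\Delta$ edges. Its edges can be partitioned into at most $(1+\gamma)\Delta$ matchings.
\end{lemma}

Move to a structure $\pi$ with the fewest non-singleton coalitions among those reachable from the initial one. Let $X$ be its set of singles.

\begin{lemma}\label{lem:few}
At most $2kn^{k-1}$ coalitions of size $k$ block $\pi$ and are not contained in $X$.
\end{lemma}

\begin{proof}
By minimality, such a coalition $C$ meets exactly one non-singleton coalition $D(C)$ of $\pi$. Since $|C|=k$ and $C\neq D(C)$, it also contains a single.

Fix $v\in X$ and one such $C$ containing $v$. Suppose that another such coalition $C'$ meets $C\cup D(C)$ only in $v$. Then $D(C')\neq D(C)$. Form first the one of $C,C'$ that $v$ likes less. The other still blocks, because $v$ prefers it and its remaining members are unaffected. Forming it dissolves the first. The two moves have replaced $D(C)$ and $D(C')$ by one coalition, contradicting minimality.

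So every such coalition containing $v$ also contains one of at most $2k$ other agents. There are at most $2kn^{k-2}$ of them. Sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:notypes}]
Put $\gamma=\eta/3$ and fix an integer $\lambda\geq3/\eta$. Apply Lemma \ref{scarf} with one column for each permissible coalition of size $k$ within $X$. Each agent of $X$ has a row with capacity $1$, ordered by her preferences. Each column $C$ also has a row of its own, imposing the cap $x_C\leq\lambda/n^{k-1}$. Let $x$ be the resulting extreme point, which is rational. As $\sum_Cx_C\leq n$, at most $n^k/\lambda$ columns are at their cap. Call an agent \emph{saturated} if her constraint binds.

Let $\Delta$ be a common denominator of $x$, and take $\Delta x_C$ parallel edges for each $C$. Each agent lies in at most $\Delta$ edges, and each saturated agent in exactly $\Delta$. Each pair lies in at most $\Delta\lambda/n$ edges. For large $n$, Lemma \ref{lem:ps} partitions the edges into at most $(1+\gamma)\Delta$ matchings. A saturated agent is covered by $\Delta$ of these and missed by at most $\gamma\Delta$. So some matching misses at most $\gamma n$ saturated agents. Form its coalitions one by one, and let $\pi'$ be the result.

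Let a coalition of size $k$ within $X$ block $\pi'$. Either it is at its cap, or it is dominated in the row of a saturated member. In the second case that member must be single in $\pi'$, since every coalition in the support of $x$ that contains her is at least as good for her. So there are at most $n^k/\lambda+\gamma n^k$ such coalitions.

Any other coalition of size $k$ that blocks $\pi'$ also blocks $\pi$, and is counted in Lemma \ref{lem:few}. There are at most $kn^{k-1}$ smaller coalitions. In total, at most $\frac23\eta n^k+3kn^{k-1}$ coalitions block $\pi'$, and this is at most $\eta n^k$ for large $n$.
\end{proof}

\end{document}
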